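\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Lin}{{\rm Lin}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Hc}{H_{\rm c}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sp}{sp}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
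\newtheorem{remark}[definition]{Remark}

\title{Monodromies of confluent $A$-hypergeometric functions along arbitrary lines and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ando, Esterov and Takeuchi computed the characteristic polynomial of the monodromy at infinity of confluent $A$-hypergeometric functions along lines parallel to a coordinate axis. We extend their theorem to every line and every branch of an algebraic curve, including those inside the singular locus, and to every parameter. No Newton non-degeneracy is assumed. For generic parameters we also determine the conjugacy class of the monodromy.
\end{abstract}

\section{Introduction}\label{sec:1}

The $A$-hypergeometric systems of Gelfand, Kapranov and Zelevinsky \cite{GKZ} and their confluent versions, due to Adolphson \cite{Ad}, place many classical special functions in a toric framework. The monodromy at infinity of their solutions was studied by Takeuchi \cite{T} in the non-confluent case and by Ando, Esterov and Takeuchi in general. The formula \cite[Theorem 1.4]{AET} gives its characteristic polynomial along a large circle in a line, under three hypotheses: the line is parallel to a coordinate axis, it is not contained in the singular locus, and the parameter is non-resonant. A few further directions are covered by \cite[Remark 3.4]{AET}. Fern\'andez-Fern\'andez \cite{F} reproved the formula by $\Gamma$-series and treated small loops around coordinate hyperplanes. She also noted that logarithmic series can be used to compute the latter monodromies for any parameter. For Newton non-degenerate families of hypersurfaces, Jordan blocks were described by Stapledon \cite{St} and Saito--Takeuchi \cite{ST}.

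In these results the degeneration is controlled by polytopes. For a line in an arbitrary direction it is not, and we shall see that the Milnor monodromy of any isolated hypersurface singularity can occur. Our purpose is to remove all three hypotheses.

\medskip
Let $A=\{a(1),\ldots,a(N)\}$ generate $\ZZ^n$, where $n\geq1$, and put $\Delta={\rm conv}(A\cup\{0\})$, $X=\CC^N_z$, $T=(\CC^*)^n_x$ and $\theta_i=x_i\partial/\partial x_i$. For $c\in\CC^n$ let $\M_{A,c}$ be the quotient of $\D_X$ by the left ideal generated by
\begin{equation}\label{OPS}
\sum_j a(j)_i\,z_j\partial_{z_j}+c_i\quad(1\leq i\leq n),\qquad
\partial_z^{\nu_+}-\partial_z^{\nu_-}\quad(\nu\in\ZZ^N,\ A\nu=0).
\end{equation}
We write $\Sol=R\mathcal{H}om_{\D^{\rm an}}(\,\cdot\,^{\rm an},\mathcal{O}^{\rm an})$. For a face $\Theta$ of $\Delta$ put $h_z^\Theta=\sum_{a(j)\in\Theta}z_jx^{a(j)}$. Throughout, $\Gamma$ denotes a facet of $\Delta$ with $0\notin\Gamma$, and $F$ a face of the cone $\RR_{\geq0}A$.

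\begin{definition}
Let $\Omega\subset X$ be the set of $z$ such that $h_z^\Theta$ has no critical point in $T$ for any non-empty face $\Theta$ with $0\notin\Theta$.
\end{definition}

\begin{definition}
Let $A_F=A\cap F$, let $\Lin(F)$ be its complex span, and consider the finite set
\[
\Res_F(c)=\bigl((c+\ZZ^n)\cap\Lin(F)\bigr)/\ZZ A_F .
\]
The parameter $c$ is non-resonant if $\Res_F(c)=\emptyset$ for all proper faces $F$.
\end{definition}

By \cite{Ad}, $\M_{A,c}$ is holonomic and is an integrable connection on $\Omega$. For non-resonant $c$ its rank is the normalized volume $\Vol_\ZZ(\Delta)$. For special resonant $c$ it can be larger (see \cite{MMW}, \cite{Be}).

\medskip
A \emph{branch} is an $N$-tuple $z(s)$ of Laurent series which are algebraic over $\CC(s)$. It need not lie in $\Omega$. The end of the line through $f\in X$ with direction $g$ is the branch $f+g/s$. The sheaves $H^k\Sol(\M_{A,c})$ pull back to local systems on a small punctured $s$-disc. Let $\Phi^k$ be their monodromies and put
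\[
\lambda(t)=\prod_k\det(t-\Phi^k)^{(-1)^k}.
\]
Monodromies in $s$ are always taken clockwise, so that a large circle in a line is run counterclockwise. If the branch lies in $\Omega$, only $k=0$ occurs, and $\lambda(t)$ is the characteristic polynomial of the monodromy of the $A$-hypergeometric functions.

The formula for $\lambda(t)$ has two ingredients. Put $h^\Gamma(x,s)=h^\Gamma_{z(s)}(x)$. For general $\xi\in\CC^n$ the equations
\begin{equation}\label{CRIT}
\theta_ih^\Gamma(x,s)=\xi_i\qquad(1\leq i\leq n)
\end{equation}
have finitely many solutions in non-zero Puiseux series $x_1(s),\ldots,x_n(s)$. For $u\in\QQ^n$ let $\mu_{\Gamma,u}$ be the number of solutions with $\ord x=u$. Next, for $m\geq1$ with $mu\in\ZZ^n$, define the affine variety
\[
J_{\Gamma,u,m}=\bigl\{x\in T(\CC[\sigma]/\sigma^{l+1})\ \big|\ h^\Gamma(\sigma^{mu}x,\sigma^m)\in1+\sigma\CC[[\sigma]]\bigr\}.
\]
Here $l$ is so large that the condition depends only on $x$ modulo $\sigma^{l+1}$. The Euler characteristic $\chi(J_{\Gamma,u,m})$ is independent of $l$. If $mu\notin\ZZ^n$, let $J_{\Gamma,u,m}=\emptyset$.

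Finally, put $q^u=\exp(-2\pi\sqrt{-1}\langle u,c\rangle)$. A statement holds for \emph{generic} $c$ if there is a finite set of non-zero $w\in\ZZ^n$, which may depend on the branch, such that it holds whenever none of the $\langle w,c\rangle$ is an integer.

\begin{theorem}\label{MAIN}
For every branch there are matrices $B_{\Gamma,u}\in GL(\mu_{\Gamma,u},\QQ)$, independent of $c$, whose eigenvalues are roots of unity, which satisfy
\begin{equation}\label{TRACE}
\tr B_{\Gamma,u}^m=(-1)^{n-1}\chi(J_{\Gamma,u,m})\qquad(m\geq1),
\end{equation}
and which have the following properties.
\begin{enumerate}
\item[\rm(i)] If $\rk\M_{A,c}=\Vol_\ZZ(\Delta)$, in particular if $c$ is non-resonant, then $\lambda(t)$ equals
\[
\Lambda_{A,c}(t):=\prod_\Gamma\prod_{u\in\QQ^n}\det\bigl(t-q^uB_{\Gamma,u}\bigr).
\]
\item[\rm(ii)] For generic $c$, the sheaves $H^k\Sol(\M_{A,c})$ with $k\neq0$ vanish along the branch, and $\Phi^0$ is conjugate to $\bigoplus_{\Gamma,u}q^uB_{\Gamma,u}$.
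\end{enumerate}
\end{theorem}

The traces \eqref{TRACE} determine $\Lambda_{A,c}$, and the Jordan form of $B_{\Gamma,u}$ is given by \eqref{RANKS} below. The next theorem shows that the hypothesis in (i) is necessary, and treats the remaining parameters. Define $\Lambda_{A_F,b}$ using the lattice $\ZZ A_F$ and the branch $(z_j(s))_{a(j)\in F}$. Let $\Vol_F$ be the normalized volume of $\Delta\cap F$ for this lattice. For $F=\{0\}$ we set $\Lambda_{A_F,b}=t-1$ and $\Vol_F=1$.

\begin{theorem}\label{ALL}
Let $c\in\CC^n$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] There are integers $e_F(b)$, equal to $1$ for the whole cone and given in general by \eqref{EF}, such that for every branch
\begin{equation}\label{FACES}
\lambda(t)=\prod_F\ \prod_{b\in\Res_F(c)}\Lambda_{A_F,b}(t)^{e_F(b)}.
\end{equation}
If $r_F$ is the least rank of $\M_{A,c'}$ for $c'\in c+\Lin(F)$, then
\begin{equation}\label{MOEB}
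\Vol_F\sum_be_F(b)=\sum_{F'\supseteq F}(-1)^{\dim F'-\dim F}\,r_{F'}.
\end{equation}
\item[\rm(ii)] If the branch lies in $\Omega$, then $\Lambda_{A,c}$ has degree $\Vol_\ZZ(\Delta)$ and divides $\lambda$.
\end{enumerate}
\end{theorem}

When $\ZZ A_F$ is saturated in $\ZZ^n$ there is at most one $b$, so \eqref{MOEB} determines $e_F(b)$.

We can also say exactly when the factor of a facet is given by volumes. Put $\omega_\Gamma(u)=\min_{a(j)\in\Gamma}(\ord z_j+\langle u,a(j)\rangle)$, and let $h^\Gamma_u(x)$ be the coefficient of $s^{\omega_\Gamma(u)}$ in $h^\Gamma(s^ux,s)$. Let $\Delta_{\Gamma,u}$ be the convex hull of $0$ and the exponents of $h_u^\Gamma$; its volume is taken in dimension $n$. Let $d(u)$ be the least $d\geq1$ with $du\in\ZZ^n$.

\begin{corollary}\label{VOL}
Let the branch lie in $\Omega$ and fix $\Gamma$. The identity
\begin{equation}\label{VF}
\prod_u\det(t-q^uB_{\Gamma,u})=\prod_{\omega_\Gamma(u)=0}\bigl(t^{d(u)}-q^{d(u)u}\bigr)^{\Vol_\ZZ(\Delta_{\Gamma,u})/d(u)}
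\end{equation}
holds for all $c$ if and only if no $h^\Gamma_u$ $(u\in\QQ^n)$ has a critical point in $T$.
\end{corollary}

The lines considered in \cite{AET} satisfy this condition, and we recover their formula in Section \ref{sec:4}.

The main step of the proof is a splitting of twisted cohomology indexed by $u\in\QQ^n$, obtained in Section \ref{sec:2}. It builds on A'Campo's formula \cite{AC} in its twisted form (see \cite{Sa2}, \cite{MT}) and on the generic vanishing argument of Gabber and Loeser \cite{GL}. The idea of expressing traces by jets is due to Denef and Loeser \cite{DL2}; see also \cite{NS}. Orders of critical points of likelihood functions have been studied in algebraic statistics, and were related to Bernstein--Sato ideals by Sattelberger and van der Veer \cite{SV}.

\section{A splitting of certain twisted cohomology groups}\label{sec:2}

In this section we fix $\Gamma$ and omit it from the notation. Choose a smooth algebraic curve $C$ with an \'etale function $s$ vanishing at a single point $o$, such that the $z_j$ are regular on $C^*=C\setminus\{o\}$. Let $v\in\QQ^n$ be the linear form equal to $1$ on $\Gamma$. Then
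\begin{equation}\label{EUL}
h(\zeta^vx,s)=\zeta h(x,s),\qquad\sum_iv_i\theta_ih=h.
\end{equation}
Hence $Y=\{h=1\}\subset T\times C^*$ is empty or smooth over $C^*$ of relative dimension $n-1$. Let $L_c=\CC x^c$ be the rank one local system on $T$. We study the monodromy $\Phi$ of
\[
H^k:=\Hc^{n-1+k}(Y_s;L_c)\qquad(0<|s|\ll1).
\]

A \emph{model} is a smooth variety $\overline Y$, proper over $C$, which contains $Y$ as the complement of a simple normal crossing divisor. A component $E$ of this divisor is \emph{vertical} if it lies over $o$. In that case put $d_E=\ord_Es$ and $u_E=(\ord_Ex)/d_E\in\QQ^n$, and let $E^\circ$ be $E$ minus all other components. Extend $L_c|_Y$ by zero to $\overline Y$ and let $\psi$ be its nearby cycle complex on the fibre $\overline Y_o$. By properness, $H^k=H^{n-1+k}(\overline Y_o;\psi)$.

\begin{lemma}\label{STALK}
The stalks of $\psi$ vanish on the non-vertical components. At a point of a vertical component $E$, the $d_E$-th power of the monodromy acts on the stalk cohomology as $q^{d_Eu_E}$. For every $c$,
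\begin{equation}\label{ACAMPO}
\prod_k\det(t-\Phi\,|\,H^k)^{(-1)^k}=\prod_{E\ {\rm vertical}}\bigl(t^{d_E}-q^{d_Eu_E}\bigr)^{(-1)^{n-1}\chi(E^\circ)}.
\end{equation}
\end{lemma}

\begin{proof}
In suitable local coordinates $s$ is a monomial and each $x_i$ is a monomial times a unit. A non-vertical component contributes to the Milnor fibre a disc factor, carrying a local system extended by zero across the centre. This factor has no cohomology. One clockwise turn of the local equation of a vertical $E$ covers $d_E$ turns of $s$ and multiplies $x^c$ by $q^{d_Eu_E}$. This proves the first two assertions.

On $E^\circ$ the Milnor fibre consists of $d_E$ contractible pieces, permuted cyclically. At a point lying on exactly $k\geq2$ components, all vertical, the stalk cohomology is zero or has a tensor factor $H^*((S^1)^{k-1})$ with trivial monodromy. Its alternating characteristic polynomial is therefore $1$. Integration with respect to the Euler characteristic gives \eqref{ACAMPO}.
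\end{proof}

Let $u\in\QQ^n$ and $d=d(u)$. The cocharacter $(du,d)$ of $T\times\CC^*_s$ is primitive. Choose monomial coordinates $\eta_0,\ldots,\eta_n$ on which it has weights $1,0,\ldots,0$. Allowing $\eta_0=0$ and pulling back to $C$, we obtain a smooth variety
\[
\mathbb T_u=(T\times C^*)\sqcup T_u,\qquad T_u=\{\eta_0=0\}\simeq(\CC^*)^n .
\]
Let $\Psi_u=\psi_s(\CC_Y)[n-1]$ be the nearby cycle complex on $T_u$. It is a perverse sheaf with a quasi-unipotent monodromy $M_u$, and both are defined over $\QQ$.

The function $x^cs^{-\langle u,c\rangle}$ does not involve $\eta_0$, so it defines a local system $L_{c,u}$ on $T_u$. Thus
\begin{equation}\label{TWIST}
\psi_s(L_c|_Y)[n-1]\simeq\Psi_u\otimes L_{c,u},\quad\text{with monodromy }q^uM_u .
\end{equation}
Along the image of a cocharacter $(w,k)$, the monodromy of $L_{c,u}$ is $q^{ku-w}$. If this image is non-trivial in $T_u$, then $ku-w\neq0$.

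\begin{proposition}\label{SPLIT}
For each $u$ there is a rational matrix $B_u$, unique up to conjugation, such that
\begin{equation}\label{RANKS}
\rk\phi(B_u)=\chi\bigl(T_u;{\rm Im}\,\phi(M_u)\bigr)\qquad(\phi\in\CC[t]),
\end{equation}
where the image is taken in perverse sheaves. For every model,
\begin{equation}\label{CHARB}
\det(t-B_u)=\prod_{E:\,u_E=u}(t^{d_E}-1)^{(-1)^{n-1}\chi(E^\circ)}.
\end{equation}
For generic $c$ we have $H^k=0$ for $k\neq0$, and $\Phi|_{H^0}$ is conjugate to $\bigoplus_uq^uB_u$.
\end{proposition}

\begin{proof}
First fix $u$. By \cite{MS}, $\Psi_u$ underlies a mixed Hodge module. It therefore has a finite filtration with semisimple quotients $\mathcal P$, each of which is an iterated extension of complexes $Rg_*\mathcal V[k]$. Here $g:Z\to T_u$ is the inclusion of a smooth locally closed subvariety, and $\mathcal V$ is a local system with quasi-unipotent local monodromies at infinity.

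Take a normal crossing compactification $\overline Z$ mapping to $(\PP^1)^n\supset T_u$. A point of $\overline Z$ not lying over $T_u$ is on a boundary divisor along which one of $\eta_1,\ldots,\eta_n$ has non-zero order. For generic $c$, the monodromy of $\mathcal V\otimes L_{c,u}$ around that divisor does not have the eigenvalue $1$. The local fundamental group is abelian, so the local cohomology vanishes. Consequently $\mathcal P\otimes L_{c,u}$ has the same cohomology with and without compact supports. By Artin's vanishing theorem it is concentrated in degree $0$.

This concentration passes to direct summands and extensions, hence to all perverse subquotients of $\Psi_u$. On them the functor $\Hc^0(T_u;\,\cdot\otimes L_{c,u})$ is exact, and its dimension is the Euler characteristic. So the operator induced by $M_u$ on $\Hc^0(T_u;\Psi_u\otimes L_{c,u})$ satisfies \eqref{RANKS}. These ranks determine its Jordan form. They are independent of $c$ and invariant under the action of ${\rm Aut}(\CC)$ on $\phi$. This gives $B_u$.

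Now fix a model, and a finite set $\mathcal U\subset\QQ^n$ containing all its $u_E$. For each $u\in\mathcal U$ choose another model $\overline Y$ on which $\eta_1,\ldots,\eta_n$ extend to morphisms to $\PP^1$. Let $W\subset\overline Y$ be the open set where they are units. Since $\eta_0^d/s$ is a monomial in them, $\eta_0$ is regular on $W$. We get a proper map $W\to\mathbb T_u$ which over $C^*$ is the inclusion of $Y$. By \eqref{TWIST},
\[
\Hc^{n-1+k}(W_o;\psi)\simeq\Hc^k(T_u;\Psi_u\otimes L_{c,u}).
\]
Every vertical component meeting $W_o$ has $u_E=u$. Every point of $\overline Y_o\setminus W_o$ lies on a non-vertical component, or on a vertical one with $u_E\neq u$.

Let $D$ be a common multiple of the $d_E$ of all these models. For generic $c$, distinct vectors among the $u\in\mathcal U$ and the $u_E$ give distinct numbers $q^{Du}$. By Lemma \ref{STALK}, the $D$-th power of the monodromy has only the eigenvalue $q^{Du}$ on $\Hc^*(W_o;\psi)$, and does not have this eigenvalue on $H^*(\overline Y_o\setminus W_o;\psi)$. The long exact sequence therefore identifies $\Hc^k(T_u;\Psi_u\otimes L_{c,u})$ with the generalized $q^{Du}$-eigenspace of $\Phi^D$ on $H^k$. Lemma \ref{STALK} for the first model shows that $\Phi^D$ has no other eigenvalues.

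This proves the last assertion. Comparing it with \eqref{ACAMPO} gives \eqref{CHARB} for $u\in\mathcal U$, and any given $u$ may be included in $\mathcal U$.
\end{proof}

Together, \eqref{ACAMPO} and \eqref{CHARB} show that for \emph{every} $c$
\begin{equation}\label{ZETA}
\prod_k\det(t-\Phi\,|\,H^k)^{(-1)^k}=\prod_u\det(t-q^uB_u).
\end{equation}

\begin{proposition}\label{SIZE}
The matrix $B_u$ has size $\mu_u$ and satisfies \eqref{TRACE}.
\end{proposition}

\begin{proof}
If $mu\notin\ZZ^n$, no $d_E$ in \eqref{CHARB} divides $m$, so $\tr B_u^m=0$. If $mu\in\ZZ^n$, replace $h$ by $h(\sigma^{mu}x,\sigma^m)$. This replaces $\Phi$ by $q^{-mu}\Phi^m$. By Proposition \ref{SPLIT} the new $B_0$ is conjugate to the old $B_u^m$, and the new $\mu_0$ is the old $\mu_u$. It thus suffices to treat $u=0$, $m=1$. Then $\mathbb T_0=T\times C$.

\emph{The size.} Trivialize $T^*T=T\times\CC^n$ by the forms $dx_i/x_i$. By Franecki and Kapranov \cite{FK}, the size $\chi(T;\Psi_0)$ of $B_0$ is the intersection number of the characteristic cycle of $\Psi_0$ with $T\times\{\xi\}$ for general $\xi$. By \cite{Sa1}, \cite{Gi}, this cycle is the limit, as $s\to0$, of the conormal bundles $T^*_{Y_s}T$. For general $\xi$ and small $s\neq0$, these meet $T\times\{\xi\}$ transversally. By conservation of number, $\chi(T;\Psi_0)$ counts the intersection points which converge in $T$.

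The intersection is given by $h=1$ and $\zeta\theta_ih=\xi_i$, and \eqref{EUL} forces $\zeta=\langle v,\xi\rangle$. The translation $x\mapsto\zeta^vx$ maps it bijectively to the solutions of \eqref{CRIT}. Those which converge in $T$ are those of order $0$. So the size is $\mu_0$.

\emph{The trace.} Take an embedded resolution $W\to T\times C$ which is an isomorphism over $C^*$, such that the closure $\widetilde Y$ of $Y$ is smooth and $\widetilde Y\cup W_o$ has simple normal crossings. Let $E$ run through the components of $W_o$ of multiplicity one, and let $E^\circ$ now be $E$ minus the other components of $W_o$. The stalk computations of Lemma \ref{STALK}, applied to $\widetilde Y$, give
\begin{equation}\label{LEF}
(-1)^{n-1}\tr B_0=\sum_E\chi(E^\circ\cap\widetilde Y).
\end{equation}

Points of $T(\CC[[s]])$ correspond bijectively to formal sections of $W\to C$ at $o$, and each such section passes through some $E^\circ$. Along the sections through $E^\circ$ the Jacobian of $W\to T\times C$ has a constant order. By the change of variables lemma \cite[Lemma 3.4]{DL1}, for large $l$ the induced surjection on $l$-jets of sections has affine spaces as fibres. We may therefore compute on $W$ the Euler characteristics of the sets of jets
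\[
J=\{\ord(h-1)\geq1\},\qquad J^k=\{\ord(h-1)=k\}\quad(k\geq1).
\]
Put $k_E=\ord_E(h-1)$. The jets through a point of $E^\circ\setminus\widetilde Y$ form an affine space on which $\ord(h-1)=k_E$. At a point of $E^\circ\cap\widetilde Y$ we have $h-1=s^{k_E}\eta$, where $(s,\eta)$ is part of a coordinate system. Among the jets through this point, those in $J$ form an affine space. Those in $J^k$ form the empty set or the product of $\CC^*$ and an affine space. Hence
\[
\chi(J^k)=\sum_{k_E=k}\chi(E^\circ\setminus\widetilde Y),\qquad
\chi(J)=\sum_E\chi(E^\circ\cap\widetilde Y)+\sum_{k\geq1}\chi(J^k).
\]
By \eqref{EUL}, the map $(\beta,x)\mapsto(1+\beta s^k)^vx$ identifies $\CC^*\times\{\ord(h-1)>k\}$ with $J^k$. So $\chi(J^k)=0$, and \eqref{LEF} gives \eqref{TRACE}.
\end{proof}

\section{The proofs of Theorems \ref{MAIN} and \ref{ALL}}\label{sec:3}

We need a description of $\Sol(\M_{A,c})$ which is valid outside $\Omega$ too. Let $V=\CC^N_y$ be the dual of $X$. The Fourier transform $\N^\wedge$ of an algebraic $\D_V$-module $\N$ is defined by $\partial_{z_j}=y_j$ and $z_j=-\partial_{y_j}$. Put $\kappa(y,z)=-{\rm Re}\sum y_jz_j$. The Fourier--Sato transform \cite[\S3.7]{KS1} of a conic complex $\G$ on $V$ is
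\[
\G^\wedge=Rp_{X!}\bigl((p_V^{-1}\G)_{\{\kappa\leq0\}}\bigr),
\]
where $p$ with a subscript denotes a projection. Let $i_+$ and $i_0$ be the inclusions of $\{r>0\}$ and $\{r=0\}$ in $V\times\RR_r$, and put $\gamma(y,r)=y/r$ for $r>0$. The specialization at infinity of a complex $\F$ on $V$ is the conic complex $\Sp\F=i_0^{-1}Ri_{+*}\gamma^{-1}\F$.

The following lemma is close to a theorem of Daia \cite{Da}. We deduce the form we need from the work of Kashiwara and Schapira.

\begin{lemma}\label{FOUR}
Let $\N$ be algebraic regular holonomic and $\F=\Sol(\N)$. Then $\Sol(\N^\wedge)$ and $(\Sp\F)^\wedge[N]$ have isomorphic cohomology sheaves.
\end{lemma}

\begin{proof}
On $X\times\RR_\tau$ put $\mathcal K=Rp_{X\times\RR\,!}((p_V^{-1}\F)_{\{\kappa\leq\tau\}})[N]$. By \cite{KS2}, in the form given in \cite[proof of Corollary 3.6]{IT}, the enhanced solution complex of $\N^\wedge$ is $\CC^{\rm E}\overset{+}{\otimes}\mathcal K$. The ordinary solution complex is obtained by applying $R\mathcal{H}om^{\rm E}(\CC^{\rm E},\cdot)$ (see \cite[\S2.5]{IT}, \cite[\S3.1]{DK2}). Hence \cite[Proposition 4.7.9]{DK1} gives
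\begin{equation}\label{ENH}
H^k(U;\Sol(\N^\wedge))\simeq\varinjlim_{a\to+\infty}H^k_{\{\tau\geq-a\}}(U\times\RR;\mathcal K)
\end{equation}
for bounded open $U\subset X$, compatibly with restriction.

The complex $\G=i_{+!}\gamma^{-1}\F$ is conic. For the pairing $\kappa(y,z)-r\tau$ we have $\mathcal K\simeq\G^\wedge[N+1]$. Let $U$ be the ball of radius $\e$ about $z^0$. The polar cone of $U\times(-\infty,-a)$ is
\[
Z=\{r\geq0,\ \kappa(y,z^0)+ar\geq\e|y|\}.
\]
Let $S$ be the half $r\geq0$ of the unit sphere. By \cite[Corollary 3.7.3 and Proposition 3.7.12]{KS1}, and since $\G$ has zero stalk at the origin,
\[
H^k(U\times(-\infty,-a);\G^\wedge)\simeq H^k_Z(V\times\RR;\G)\simeq H^{k-1}(S\setminus Z;\G).
\]
As $\e\to0$ and $a\to\infty$, the sets $S\setminus Z$ form a fundamental system of neighbourhoods in $S$ of the compact set $\{r=0,\ \kappa(y,z^0)\leq0\}$. On that set $\G$ vanishes, so the limit of these groups is zero.

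Thus the support condition in \eqref{ENH} can be dropped on stalks, and $\Sol(\N^\wedge)$ has the cohomology sheaves of $Rp_{X*}\mathcal K$. Finally $Rp_{X*}(\G^\wedge)\simeq(i_0^!\G)^\wedge$ by \cite[Proposition 3.7.14]{KS1}, and $i_0^!\G\simeq\Sp\F[-1]$.
\end{proof}

The definition of $\lambda$ applies to any complex $\mathcal S$ on $X$ whose cohomology sheaves pull back to local systems of finite rank along the branch. We denote the result by $\lambda(\mathcal S)$. It is multiplicative in distinguished triangles. Let $\iota:T\to V$ be the embedding $x\mapsto(x^{a(j)})_j$. Using the hypersurface $\{h^\Gamma_z(x)=1\}\subset T\times X$, put
\[
\mathcal S_\Gamma=Rp_{X!}\bigl(L_c|_{\{h_z^\Gamma(x)=1\}}\bigr)[n-1].
\]

\begin{proposition}\label{FACET}
The complex $\mathcal S=(\Sp R\iota_*L_c)^\wedge[n]$ satisfies $\lambda(\mathcal S)=\Lambda_{A,c}$ for every $c$. For generic $c$ it is isomorphic to $\bigoplus_\Gamma\mathcal S_\Gamma$.
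\end{proposition}

\begin{proof}
Let $P\subset\RR_{\geq0}^{N+1}$ be the closure of $\{(r\iota(x),r)\mid x\in\RR^n_{>0},\ r>0\}$. The moment map is a homeomorphism from $P$ onto the cone over $\Delta\times\{1\}$ \cite[\S4.2]{Fu}. Accordingly $P$ has strata $P_\Theta$ indexed by the faces $\Theta$ of $\Delta$, the empty face included. On $P_\Theta$ the $j$-th coordinate is non-zero exactly when $a(j)\in\Theta$, and $r\neq0$ exactly when $0\in\Theta$.

Let $K=(S^1)^n\subset T$ act on $V$ with weights $a(j)$. The action defines a proper map $\rho:K\times P\to V\times\RR$. The complex $Ri_{+*}\gamma^{-1}R\iota_*L_c$ is the direct image of $L_c$ from $K\times P_\Delta\simeq T\times\RR_{>0}$. Since the cone is convex, the direct image of $L_c$ from $K\times P_\Delta$ to $K\times P$ is $L_c|_K\boxtimes\CC_P$. By proper base change, $\Sp R\iota_*L_c$ is an iterated extension of the complexes
\[
\G_\Theta=R\rho_!(L_c|_K\boxtimes\CC_{P_\Theta})\qquad(0\notin\Theta).
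\]
Write $T=T'\times T''$, where $T'$ has cocharacter lattice $\Theta^\perp\cap\ZZ^n$. Then $K\times P_\Theta\simeq(K\cap T')\times T''$, and $\rho$ is given by the monomials $x^{a(j)}$, $a(j)\in\Theta$, on $T''$. Hence
\[
\G_\Theta^\wedge\simeq R\Gamma(K\cap T';L_c)\otimes Rp_{X!}\bigl(L_c|_{\{(x,z)\in T''\times X\,\mid\,{\rm Re}\,h^\Theta_z(x)\geq0\}}\bigr).
\]

Take a rational cocharacter $v$ of $T''$ equal to $1$ on $\Theta$. Through $(x,\zeta)\mapsto\zeta^vx$, the part of the last set where $h_z^\Theta\neq0$ is the product of $\{h_z^\Theta=1\}$ and $\{\zeta\neq0,\ {\rm Re}\,\zeta\geq0\}$. The second factor has compactly supported cohomology $\CC[-1]$. The remaining part is $\{h_z^\Theta=0\}$. In particular $\G_\Theta^\wedge$ is algebraically constructible.

Call a complex \emph{negligible} if it is the tensor product of an algebraically constructible complex with the cohomology of $L_c$ on a circle subgroup of $K$. Such a complex has $\lambda=1$, and it vanishes for generic $c$. If $\Theta$ is not a facet, then $\dim T'>0$ and $\G_\Theta^\wedge$ is negligible. If $\Theta=\Gamma$, the part $h_z^\Gamma\neq0$ contributes $\mathcal S_\Gamma$ to $\mathcal S$. The part $h_z^\Gamma=0$ is the product of the one-parameter subgroup in the direction $v$ with a variety over $X$, so its contribution is negligible.

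Therefore $\lambda(\mathcal S)=\prod_\Gamma\lambda(\mathcal S_\Gamma)$, which is $\Lambda_{A,c}$ by \eqref{ZETA}. For generic $c$ only the $\mathcal S_\Gamma$ survive. Their sum is direct because the $P_\Gamma$ are disjoint and open in $P\cap\{r=0\}$.
\end{proof}

We now prove the two theorems in three steps.

\medskip\noindent
\emph{Step 1: formula \eqref{FACES} and non-resonant parameters.}
Let $\N_c$ be the $\D_V$-module with $\N_c^\wedge=\M_{A,c}$, and put $\F_c=\Sol(\N_c)$. It is supported on the closure of $\iota(T)$. This closure is the union of the $T$-orbits $O_F={\rm Hom}(\ZZ A_F,\CC^*)$, with inclusions $\iota_F:O_F\to V$. The first operators in \eqref{OPS} make $\N_c$ twisted $T$-equivariant. By Hotta \cite[Part II]{Ho}, a twisted equivariant coherent module supported on finitely many orbits is regular holonomic.

Equivariance also shows that the pull-back of $\F_c$ by the action $T\times V\to V$ is $L_c\boxtimes\F_c$. So the cohomology sheaves of $\iota_F^!\F_c$ are local systems whose pull-backs to $T$ are sums of copies of $L_c$. Their composition factors are thus among the rank one systems $L_b$ on $O_F$ with $b\in\Res_F(c)$. Define
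\begin{equation}\label{EF}
e_F(b)=\sum_k(-1)^k\bigl[H^{k+N-\dim F}(\iota_F^!\F_c):L_b\bigr].
\end{equation}
In monomial coordinates on $(\CC^*)^N$, the module $\N_c$ is the product of a rank one connection on $T$ and a delta module. Hence for the whole cone $\iota^!\F_c=L_c[n-N]$ and $e_F=1$.

The complex $\F_c$ is an iterated extension of the $R\iota_{F*}\iota_F^!\F_c$. The functor $(\Sp\,\cdot)^\wedge$ turns the direct image from a coordinate subspace of $V$ into the inverse image by the dual projection. Proposition \ref{FACET} for $A_F$ therefore gives
\[
\lambda\bigl((\Sp R\iota_{F*}L_b)^\wedge[\dim F]\bigr)=\Lambda_{A_F,b}.
\]
This is also true for $F=\{0\}$, where the complex is $\CC_X$. Lemma \ref{FOUR} and multiplicativity now give \eqref{FACES}.

If $c$ is non-resonant, then $\iota_F^!\F_c=0$ for all proper $F$, so $\F_c=R\iota_*L_c[n-N]$. This proves Theorem \ref{MAIN}(i) for such $c$. With Propositions \ref{SPLIT}, \ref{SIZE} and \ref{FACET}, it also proves (ii) and the assertions about the $B_{\Gamma,u}$.

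\medskip\noindent
\emph{Step 2: divisibility.}
Let the branch lie in $\Omega$. The degree of $\Lambda_{A,c}$ is independent of $c$, so it is $\Vol_\ZZ(\Delta)$ by Step 1. As in \cite{AET}, we use continuity in $c$.

Regard the $c_i$ in \eqref{OPS} as variables. The principal symbols of these operators do not involve $c$, and over $\Omega$ their common zero set is the zero section \cite[Lemmas 3.1--3.3]{Ad}. So the $\M_{A,c}$ are the fibres of a coherent $\mathcal O_{\Omega\times\CC^n}$-module with an integrable connection along $\Omega$. In particular their rank is upper semicontinuous in $c$.

Restrict this module to a line $c+\e c'$ which is non-resonant for small $\e\neq0$. Divide by the sections killed by a power of $\e$, and call the result $\mathcal E$. The coherent module $\mathcal E/\e\mathcal E$ has a connection, so it is locally free. Since $\e$ is not a zero divisor, $\mathcal E$ is locally free near $\Omega\times\{0\}$. The monodromy of its solutions along our loop depends continuously on $\e$. By Step 1 its characteristic polynomial at $\e=0$ is $\Lambda_{A,c}$. As $\mathcal E/\e\mathcal E$ is a quotient of $\M_{A,c}|_\Omega$, this polynomial divides $\lambda$. Theorem \ref{ALL}(ii) follows. In particular the rank is always at least $\Vol_\ZZ(\Delta)$.

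\medskip\noindent
\emph{Step 3: the integers $e_F(b)$.}
Fix $F$ and let $\beta=\sum_{a(j)\in F}\beta_ja(j)\in\Lin(F)$. On the open set where $y_j\neq0$ for all $a(j)\in F$, we have $\F_{c+\beta}\simeq\F_c\otimes\CC\prod y_j^{\beta_j}$. So for $F'\supseteq F$, the integer $e_{F'}(b+\beta)$ for $c+\beta$ equals $e_{F'}(b)$ for $c$.

Choose $\beta$ outside a suitable countable union of proper subvarieties of $\Lin(F)$. Then $\Res_{F'}(c+\beta)=\emptyset$ unless $F'\supseteq F$, and the rank at $c+\beta$ is $r_F$. Taking degrees in \eqref{FACES} for a constant branch in $\Omega$ gives
\[
r_F=\sum_{F'\supseteq F}\Vol_{F'}\sum_be_{F'}(b).
\]
M\"obius inversion in the face lattice yields \eqref{MOEB}, and Theorem \ref{ALL} is proved.

It remains to show that $e_F(b)=0$ for all proper $F$ when $\rk\M_{A,c}=\Vol_\ZZ(\Delta)$. Suppose not. Take a maximal proper $F$ with some $e_F(b)\neq0$, and choose $\beta$ as above. By Step 2 we have $r_F=\Vol_\ZZ(\Delta)$, and $\lambda=\Lambda_{A,c+\beta}$ at the parameter $c+\beta$ for all branches in $\Omega$. For these branches \eqref{FACES} becomes
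\[
\prod_b\Lambda_{A_F,b+\beta}^{\,e_F(b)}=1.
\]
Let $z^0\in\Omega$ and $w\in{\rm Hom}(\ZZ A_F,\ZZ)$. Put $z_j(s)=z_j^0s^{-\langle w,a(j)\rangle}$ if $a(j)\in F$, and $z_j(s)=z_j^0$ otherwise. This branch lies in $\Omega$ because $z(1)\in\Omega$. For $A_F$ only $u=w$ occurs, and \eqref{TRACE} gives
\[
\Lambda_{A_F,b+\beta}=\bigl(t-\exp(-2\pi\sqrt{-1}\langle w,b+\beta\rangle)\bigr)^{\Vol_F}.
\]
Hence $\sum_be_F(b)\exp(-2\pi\sqrt{-1}\langle w,b\rangle)=0$ for all $w$. This contradicts the linear independence of characters, and completes the proof of Theorem \ref{MAIN}. \qed

\section{The proof of Corollary \ref{VOL} and the case of lines}\label{sec:4}

We fix $\Gamma$ and again omit it from the notation. If $\omega(u)>0$, then \eqref{CRIT} has no solution of order $u$. If $\omega(u)<0$, the leading coefficients of a solution form a critical point of $h_u$.

Suppose $\omega(u)=0$. For every multiple $m$ of $d=d(u)$ we have $J_{u,m}=\{h_u=1\}$, taking $l=0$. Since the eigenvalues of $B_u$ are roots of unity, \eqref{TRACE} gives $\det(t-B_u)=(t^d-1)^{\mu_u/d}$. For general $\xi$ the solutions of $\theta_ih_u=\xi_i$ in $T$ are simple. By Hensel's lemma their number is $\mu_u$.

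General linear combinations of these equations have Newton polytope $\Delta_u$. By Bernstein's theorems \cite{Bn}, $\mu_u\leq\Vol_\ZZ(\Delta_u)$. When this volume is positive, equality holds exactly when no proper face system has a root in $T$. A proper face containing $0$ gives no root, because $\xi$ is not in its span. For the other faces, the roots are the critical points of the face polynomials of $h_u$, including $h_u$ itself.

Since the branch lies in $\Omega$, the Newton polytopes of the $h_u$ form a subdivision of $\Gamma$. So each $h_{u'}$ is a face polynomial of some $h_u$ with $\Vol_\ZZ(\Delta_u)>0$, and conversely each such face polynomial is an $h_{u'}$. Adding a multiple of $v$ to $u$, we may assume $\omega(u)=0$. If no $h_{u'}$ has a critical point, we obtain \eqref{VF}. Otherwise $\mu_u<\Vol_\ZZ(\Delta_u)$ for some $u$ with $\omega(u)=0$, and \eqref{VF} fails for generic $c$. \qed

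\medskip
Consider a line which meets $\Omega$ and is parallel to the $j_0$-th axis. If $a(j_0)\notin\Gamma$, only $u=0$ occurs, with the factor $(t-1)^{\Vol_\ZZ(\widehat\Gamma)}$. Here a hat denotes the convex hull with $0$. If $a(j_0)\in\Gamma$ and $\omega(u)=0$, then $u\geq0$ on $\Gamma$, and $u$ vanishes on a face $\Theta\not\ni a(j_0)$. Either $h_u=h_z^\Theta$, or $h_u=h_z^\Theta+x^{a(j_0)}$ and $\sum u_i\theta_ih_u=x^{a(j_0)}$. In neither case is there a critical point.

The volume is positive exactly in the second case with $\Theta$ a facet of $\Gamma$. Then $u=\rho/d$, where $\rho$ is the primitive inner conormal vector of $\widehat\Theta$ in $\widehat\Gamma$ and $d=\langle\rho,a(j_0)\rangle$. The factor is $(t^d-q^\rho)^{\Vol_\ZZ(\widehat\Theta)}$. This is \cite[Theorem 1.4]{AET}.

In degenerate directions new factors appear.

\begin{proposition}\label{MIL}
Let $n\geq2$ and $A\subset\ZZ^{n-1}\times\{1\}$. Consider the line given by $h=x_n(f+g/s)$, with Laurent polynomials $f$ and $g\neq0$ in $x'=(x_1,\ldots,x_{n-1})$. Assume that $Z=\{g=0\}\subset(\CC^*)^{n-1}$ has only isolated singular points $p$, and that $f(p)\neq0$ at each of them. Then $B_0$ is conjugate to the direct sum of the Milnor monodromies of $g$ at these points.
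\end{proposition}

\begin{proof}
Put $\eta=1/x_n-f$. The closure of $Y$ in $T\times C$ is $\{g=s\eta\}$, with special fibre $Z\times\CC^*$. For generic $c$ this fibre has no cohomology with coefficients in $L_c$. We may therefore replace nearby cycles by vanishing cycles. These are supported on the curves $\{p\}\times\CC^*$, on which $\eta$ runs through $\CC\setminus\{-f(p)\}$.

At $\eta=0$ the Milnor fibre is $\{|x'-p|<\e,\ |g|<\delta|s|\}$, which is contractible. Elsewhere the vanishing cycles form a local system. Its stalk is the reduced cohomology $H_p$ of the Milnor fibre of $g$, and the monodromy in $s$ is the Milnor monodromy. (The orientation is immaterial, since a quasi-unipotent rational matrix is conjugate to its inverse.)

After twisting by $L_c$, the group $\Hc^1$ on $\CC\setminus\{0,-f(p)\}$ is the kernel of $(\gamma_1-1,\gamma_2-1):H_p^2\to H_p$, where $\gamma_1,\gamma_2$ are the monodromies around the two punctures. Here $\gamma_2$ is the scalar $\exp(\pm2\pi\sqrt{-1}c_n)\neq1$. So the kernel is isomorphic to $H_p$, compatibly with the monodromy in $s$.
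\end{proof}

For example, take $A=\{(0,1),\ldots,(k,1)\}$, non-resonant $c$ and general $f$. A general $g$ gives $\lambda=(t-q^{(0,1)})^k$. The direction $g=(x_1-1)^k$ has the same Newton polytope, but gives
\[
\lambda=(t-q^{(0,1)})(1+t+\cdots+t^{k-1}).
\]
By finite determinacy and Bertini's theorem, every isolated hypersurface singularity occurs in Proposition \ref{MIL} for some $A$ and some line meeting $\Omega$. In particular, non-trivial Jordan blocks can occur for generic $c$.

\begin{remark}
Genericity in Theorem \ref{MAIN}{\rm(ii)} cannot be weakened to non-resonance. For $A=\{1,-1\}$ and $c=0$ the solutions are spanned by the Bessel functions $I_0(2\sqrt{z_1z_2})$ and $K_0(2\sqrt{z_1z_2})$. Their monodromy at $z_1=\infty$ is a unipotent block of size two, whereas $\bigoplus q^uB_{\Gamma,u}$ is the identity. At non-generic parameters our theorems determine $\lambda(t)$, but not the nilpotent part of the monodromy.
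\end{remark}

\end{document}
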